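# The Gaussian Interference Relay Channel with a Potent Relay: A Larger Noisy-Interference Regime and Its Sharp Asymptotics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when treating interference as noise (TIN) achieves the sum capacity of the Gaussian interference relay channel with a potent relay. We give a closed-form sufficient condition that strictly enlarges the regime obtainable from a useful and smart genie. The converse interpolates between two Gaussian observations and compares estimation errors along the way. The result is new even without the relay. For the symmetric interference channel with power $P$ and squared cross gain $a$, the known condition $4a(1+aP)^2\le1$ is replaced by $a(1+aP)(2+aP)\le1$. We also determine the true threshold $a^*(P)$ of that channel at both ends of the power range: $a^*\to1/2$ as $P\to0$, and $(a^*)^3P^2\to e$ as $P\to\infty$. The genie gives $1/4$ in both limits. The exact threshold at finite power remains open.

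## I. Introduction

In the Gaussian interference relay channel (GIFRC), one relay assists two interfering source-destination pairs. Tian and Yener [1] bounded its sum capacity by giving the relay unlimited power, and called such a relay *potent*. Their Theorem 4 states that, in a weak interference regime, compress-and-forward relaying with TIN achieves the sum capacity of the potent relay channel.

That theorem builds on the noisy-interference results of Shang, Kramer and Chen [2], Motahari and Khandani [3], and Annapureddy and Veeravalli [4]. For the interference channel with unit direct gains and squared cross gains $a,b$, these works show that TIN is optimal if
$$\sqrt a\,(1+bP_2)+\sqrt b\,(1+aP_1)\le1. \tag{1}$$
Reference [4] asks for the optimal threshold. The genie argument was extended to vector channels in [5]–[7], and the condition of Shang and Poor [7] includes those of [5], [6]. Recent work [8] treats finite alphabets. To our knowledge, (1) and its vector form remain the largest established regimes. The preprint [9] announces the capacity region for all weak interference; we have not verified that claim and do not use it.

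First, we enlarge the regime for the potent relay channel. A genie argument compares the information about each input at two fixed signal-to-noise ratios (SNRs). We instead use the I-MMSE relation [10] along a continuous path of observations. The gain and the loss caused by a non-Gaussian input then appear as averages of one monotone function, and they cancel between the two receivers.

We next ask how far the regime can extend when the relay hears nothing. We identify one quantity $K$ such that $K\ge1$ is sufficient for the optimality of TIN and $K>1/e$ is necessary. We show that both constants are best possible, the first at low SNR and the second at high interference-to-noise ratio (INR). The latter result needs a sharp entropy inequality for sums of independent vectors.

Section II gives the model. Section III establishes the sum capacity in the new regime, and Section IV studies its sharpness. Section V gives numerical values, and Section VI concludes.

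## II. System Model

The received signals are
$$\begin{aligned}
Y_1&=h_{11}X_1+h_{21}X_2+h_{R1}X_R+Z_1,\\
Y_2&=h_{12}X_1+h_{22}X_2+h_{R2}X_R+Z_2,\\
Y_R&=h_{1R}X_1+h_{2R}X_2+Z_R.
\end{aligned}$$
The noises are independent and standard Gaussian. The gains are nonnegative, and $h_{11},h_{22},h_{R1},h_{R2}$ are positive. The average power constraints are $P_1,P_2,P_R>0$, and the relay input is a function of its past observations. We write $C_\Sigma$ for the limit of the sum capacity as $P_R\to\infty$. Logarithms are natural, and $\{i,j\}=\{1,2\}$ throughout.

We rescale the source inputs to unit power and set
$$d_i=\sqrt{P_i}\,(h_{ii},h_{iR})^T,\qquad f_i=\sqrt{P_i}\,(h_{ij},h_{iR})^T.$$
A destination that knows $Y_R$ can subtract the relay signal. It then observes
$$\mathbf Y_i=d_iX_i+f_jX_j+(Z_i,Z_R)^T. \tag{2}$$
Define
$$B_i=|f_i|^2,\qquad c_i=\frac{\langle d_i,f_j\rangle}{1+B_j},\qquad g_i=|d_i|^2-\frac{\langle d_i,f_j\rangle^2}{1+B_j}>0. \tag{3}$$
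Here $B_i$ is the INR caused by user $i$, and $g_i$ is its signal-to-interference-plus-noise ratio. We say that *TIN is optimal* if $C_\Sigma$ equals
$$R_{\rm TIN}=\tfrac12\log(1+g_1)+\tfrac12\log(1+g_2). \tag{4}$$

## III. Sum Capacity of GIFRC with Potent Relay in Weak Interference

*Theorem 1:* If
$$B_1+c_1^2\Big(1+\frac1{g_2}\Big)\le g_1\quad\text{and}\quad B_2+c_2^2\Big(1+\frac1{g_1}\Big)\le g_2, \tag{5}$$
then $C_\Sigma=R_{\rm TIN}$. In particular, $R_{\rm TIN}$ bounds the sum capacity for every finite $P_R$.

*Proof:* **Converse:** Consider a code of length $n$, and let $X_i\in\mathbb R^n$ now denote the codewords. The relay input is a function of $Y_R^n$, so Fano's inequality gives
$$n(R_1+R_2)\le I(X_1;\mathbf Y_1)+I(X_2;\mathbf Y_2)+o(n). \tag{6}$$
Subtract the means of the inputs. Then append to each an independent centered coordinate that brings its total power to $n+1$. Neither step decreases the mutual informations. After renaming $n+1$ as $n$, we may therefore assume that
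$$X_1,X_2\text{ are independent},\qquad EX_i=0,\qquad E|X_i|^2=n. \tag{7}$$

Let $N$ be a standard Gaussian vector, and define
$$m_i(\gamma)=\tfrac1n\,\mathrm{mmse}(X_i\mid\sqrt\gamma X_i+N),\qquad M_i\Big(\frac{\gamma}{1+\gamma}\Big)=1+\gamma-(1+\gamma)^2m_i(\gamma).$$
The function $M_i$ vanishes for i.i.d. Gaussian inputs. Put
$$\tau_i=\frac{B_i}{1+B_i},\qquad x_i=\frac{g_i}{1+g_i},\qquad \bar M_i=\int_0^1M_i(\theta\tau_i)\,d\theta .$$

*Lemma 1:* Assume (7) and $g_1\ge B_1$. If $w\ge\tau_2$ and $w(g_1-B_1)\ge c_1^2$, then
$$\tfrac2n I(X_1;\mathbf Y_1)\le\log(1+g_1)-x_1\bar M_1+w\bar M_2. \tag{8}$$

The proof is in Appendix A.

Condition (5) says that $x_j(g_i-B_i)\ge c_i^2$. It implies $g_i\ge B_i$, and hence $x_i\ge\tau_i$. We may therefore apply Lemma 1 with $w=x_2$, and again with the users exchanged:
$$\begin{aligned}
\tfrac2nI(X_1;\mathbf Y_1)&\le\log(1+g_1)-x_1\bar M_1+x_2\bar M_2,\\
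\tfrac2nI(X_2;\mathbf Y_2)&\le\log(1+g_2)-x_2\bar M_2+x_1\bar M_1.
\end{aligned}$$
Adding these inequalities and using (6) proves the converse.

**Achievability:** We use the generalized compress-and-forward scheme of [1, Theorem 2]. It achieves
$$R_i<\min\{I(X_i;\hat Y_R,Y_i|X_R),\ I(X_i;Y_i|X_R)+R_0-I(Y_R;\hat Y_R|X_i,X_R,Y_i)\},$$
where $R_0=\min_kI(X_R;Y_k)$. Take independent Gaussian inputs, and let $\hat Y_R$ be $Y_R$ plus Gaussian noise of variance $\sigma^2$. As $P_R\to\infty$, we have $R_0\to\infty$, so only the first term remains. That term tends to $\frac12\log(1+g_i)$ as $\sigma\to0$. ∎

We now compare (5) with the genie approach. There, receiver $i$ is given $f_iX_i+N_i$, where $N_i$ is Gaussian with covariance $\Sigma_i\succ0$. Let $A_i$ be the cross-covariance of the noise in (2) with $N_i$, and let $C_i=I-A_i\Sigma_i^{-1}A_i^T\succ0$. The conditions of [7, Theorem 2] include $\Sigma_i\preceq C_j$ and a smartness identity. They imply
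$$f_i^T\Sigma_i^{-1}f_i\ge f_i^TC_j^{-1}f_i,\qquad f_i=A_i^T(I+f_jf_j^T)^{-1}d_i,\qquad i=1,2. \tag{9}$$

*Proposition 1:* If (9) holds for some genie, then (5) holds. If also $c_1c_2\ne0$, both inequalities in (5) are strict.

*Proof:* Put $\gamma_i=f_i^T\Sigma_i^{-1}f_i$ and $y_i=f_i^TC_j^{-1}f_i$. Then $B_i\le y_i\le\gamma_i$.

The vector $k=(I+f_2f_2^T)^{-1}d_1=d_1-c_1f_2$ satisfies $\langle k,f_2\rangle=c_1$ and $|k|^2=g_1-c_1^2$. Smartness gives $\gamma_1=|k|^2-k^TC_1k$. By Cauchy–Schwarz, $c_1^2\le y_2\,k^TC_1k$. Hence
$$B_1\le\gamma_1\le g_1-c_1^2-c_1^2/y_2,$$
where the last term is omitted if $c_1=0$. The same argument for user 2 gives $y_2\le\gamma_2\le g_2-c_2^2$. Substituting this bound proves the first inequality of (5), strictly if $c_1c_2\neq0$. The second follows by symmetry. ∎

*Proposition 2:* Consider the symmetric channel with $h_{ii}=1$, $h_{ij}=h_c$, $h_{iR}=h_s$ and $P_i=P$. The condition of [1, Proposition 2], namely
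$$(h_s^2+2h_c)(1+h_c^2P)\le1, \tag{10}$$
implies (5).

*Proof:* See Appendix B. ∎

*Remark 1:* As $P\to0$, condition (5) for the symmetric channel becomes $(h_c+h_s^2)^2\le(1-h_c^2)(1+h_s^2)$. At $h_c=1/2$, this permits $h_s^2$ up to about $0.59$, whereas the limit of (10) permits only $h_s=0$.

*Remark 2:* Step (80) of [1] removes a conditioning variable from an entropy term that has a negative sign. The smartness asserted in [1, Lemma 2] therefore does not follow for general gains. Proposition 1 covers that genie whenever it is smart, and Proposition 2 recovers the symmetric region as printed. We make no claim about asymmetric channels that satisfy (30)–(31) of [1] but not (5).

## IV. Sharpness of the Weak Interference Condition

In this section $h_{1R}=h_{2R}=0$, so the model is the two-user interference channel. We take $h_{11}=h_{22}=1$, $a=h_{12}^2$ and $b=h_{21}^2$. Thus $B_1=aP_1$ and $B_2=bP_2$. Define
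$$\Pi(P_1,P_2)=\Big(1+\frac{P_1}{1+bP_2}\Big)\Big(1+\frac{P_2}{1+aP_1}\Big),\qquad K_i=\frac{\partial\Pi}{\partial P_i},\qquad K=\min\{K_1,K_2\}.$$
Then $R_{\rm TIN}=\frac12\log\Pi$. Differentiation gives
$$K_2=\frac1{1+B_1}\left(1+\frac{P_1\,[1-b(1+B_1)]}{(1+B_2)^2}\right), \tag{11}$$
and $K_1$ is obtained by exchanging the users.

### A. Sufficient and Necessary Conditions

*Theorem 2:*

1. TIN is optimal if $K\ge1$, that is, if
$$a(1+bP_2)^2+b(1+aP_1)\le1\quad\text{and}\quad b(1+aP_1)^2+a(1+bP_2)\le1. \tag{12}$$
2. If TIN is optimal, then $K>1/e$.
3. Fix $a,b$. For all sufficiently small $P_1,P_2$, TIN is optimal if $a+b<1$ and is not optimal if $a+b>1$.

*Proof:* Here $g_1=P_1/(1+B_2)$ and $c_1^2=P_1B_2/(1+B_2)^2$. Substitution turns (5) into (12), which is equivalent to $K\ge1$ by (11). This proves part 1.

For necessity we use time sharing with power control, a classical improvement on TIN [12], [13]. Use powers $v=(v_1,v_2)$ for a fraction $\epsilon$ of the time, and powers $(P_i-\epsilon v_i)/(1-\epsilon)$ otherwise. If TIN is optimal, letting $\epsilon\to0$ gives
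$$\log\Pi(v)\le\log\Pi(P_1,P_2)+\sum_i\ell_i(v_i-P_i)\quad\text{for all }v\ge0, \tag{13}$$
where $\ell_i=K_i/\Pi(P_1,P_2)$.

Letting $v$ tend to infinity along each axis shows that $\ell_1,\ell_2>0$. Now take $v_j=0$ and $v_i=1/\ell_i$. This gives $\log(1/\ell_i)<\log\Pi(P_1,P_2)+1$, which is part 2.

Finally, (13) forces the Hessian of $\log\Pi$ at $(P_1,P_2)$ to be negative semidefinite. At the origin this Hessian is
$$-\begin{pmatrix}1&a+b\\a+b&1\end{pmatrix}.$$
If $a+b>1$, it has a positive eigenvalue, and so does the Hessian at nearby points. If $a+b<1$, then (12) holds for small powers. This proves part 3. ∎

Since $K\to1$ at low SNR, part 3 shows that the constant $1$ in part 1 cannot be lowered. By comparison, (1) reaches only $\sqrt a+\sqrt b\le1$ in this limit.

### B. The Threshold at High INR

The constant $1/e$ in part 2 cannot be raised either.

*Theorem 3:* For every $\delta>0$ there is a $B_0$ such that TIN is optimal whenever $B_1,B_2\ge B_0$ and $K\ge1/e+\delta$.

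We first fix some notation. Each occurrence of $G_t$ denotes an independent $\mathcal N(0,tI_n)$ vector. We write $D(Z\|v)$ for the relative entropy of $Z$ with respect to $\mathcal N(0,vI_n)$, and $\mathcal W$ for the quadratic Wasserstein distance. All vectors are square integrable. Define
$$J(X)=4E\big|E[X|S]-S/2\big|^2,\qquad S=X+G_1.$$

By Tweedie's formula, $J(X)/4$ is the Fisher information $I_{\rm rel}$ of $S$ relative to $\mathcal N(0,2I_n)$. For the reference $\mathcal N(0,vI_n)$, Talagrand's inequality [18] states that $\mathcal W^2\le2vD$. Gross's inequality [19] states that $D\le vI_{\rm rel}/2$. Therefore
$$\mathcal W^2(X+G_1,G_2)\le J(X). \tag{14}$$

Wasserstein estimates were brought to this channel by Polyanskiy and Wu [14]. We need four lemmas, the first of which is known; see, e.g., [16].

*Lemma 2:* Let $Z,Z'$ be jointly distributed, and let $H\sim\mathcal N(0,vI_n)$. The relative entropy of $(Z',Z+G_t)$ with respect to $(H,H+G_t)$ is at most $D(Z'\|v)+E|Z-Z'|^2/(2t)$. In particular,
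$$D(Z+G_t\|v+t)\le D(Z'\|v)+\frac{\mathcal W^2(Z,Z')}{2t}.$$

*Proof:* Apply the chain rule. Given $Z'$, the law of $Z+G_t$ is a mixture of the laws $\mathcal N(Z,tI_n)$, so convexity bounds the conditional term. The second claim follows by data processing. ∎

When the perturbation is independent and centered, its cost drops by a factor $e$.

*Lemma 3:* If $X,V$ are independent and $EV=0$, then for all $v,t>0$,
$$D(X+G_t\|v+t)\le D(X+V\|v)+\frac{E|V|^2}{2et}.$$

The constant is sharp: take $X=0$ and $V\sim\mathcal N(0,etI_n)$, and let $v\to\infty$. A related upper bound on the entropy of a sum was used by Gohari, Nair and Ng [15] for the Z-interference channel.

*Lemma 4:* If $X,V$ are independent, $EV=0$, $0<s<1$ and $t>0$, then
$$D(X+V+G_s\|1+s)\ge D(X+G_{s+t}\|1+s+t)+\frac{(1-s)^2t}{2(1+2t)}J(X)-\frac{E|V|^2}2\Big(\frac1{et}+\frac1{1-s}\Big).$$

*Lemma 5:* Let $H\sim\mathcal N(0,wI_n)$, and let $U$ depend on $H$ arbitrarily. Then for $k>0$,
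$$\mathcal W^2(U+H+G_k,\ U+G_{w+k})\le\frac{\pi^2w}{4k}E|U|^2.$$

Lemmas 3–5 are proved in Appendices C–E.

*Proof of Theorem 3:* By (11), $K_2\le1/(1+B_1)+1/(aB_2^2)$. Hence, for large $B_0$,
$$aB_2^2\le\kappa,\qquad bB_1^2\le\kappa,\qquad\text{where }\kappa=(1/e+\delta/2)^{-1}<e.$$
Fix $\epsilon\in(0,1/2)$ with $\kappa<e(1-2\epsilon)^2$.

Assume (7), and write $J_i=J(X_i)$. Let $Y_i$ now denote the first component of $\mathbf Y_i$; the second is independent noise. Put
$$E_i=D(Y_i\|1+P_i+B_j),\qquad D_i=D(X_i+G_{1/B_i}\|1+1/B_i).$$
Since the powers are exact,
$$I(X_1;Y_1)+I(X_2;Y_2)=nR_{\rm TIN}-(E_1-D_1)-(E_2-D_2). \tag{15}$$

Let $T=1/B_1$ and $q=B_2/P_1$. Then $qB_2/T=aB_2^2\le\kappa$, and
$$Y_1/\sqrt{P_1}=X_1+\sqrt qX_2+G_{1/P_1}.$$
For $B_2\ge1$ we have $1/P_1\le q$. Adding noise therefore gives
$$E_1\ge D\big(X_1+\sqrt q(X_2+G_1)+G_{\epsilon T}\,\big\|\,1+2q+\epsilon T\big).$$

By (14), there is a coupling $X_2+G_1=H+U$ with $H\sim\mathcal N(0,2I_n)$, $EU=0$ and $E|U|^2\le J_2$. Let $V$ be a copy of $\sqrt q\,U$ that is independent of $X_1$. Lemma 5 gives
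$$\mathcal W^2\big(\sqrt q(X_2+G_1)+G_{\epsilon T},\ V+G_{2q+\epsilon T}\big)\le\frac{\pi^2q^2J_2}{2\epsilon T}.$$
Adding the independent vector $X_1$ to both arguments does not increase this distance. Apply Lemma 2 with variance $\epsilon T$, and put $s=2q+2\epsilon T$. We obtain
$$E_1\ge D(X_1+V+G_s\|1+s)-\frac{\pi^2q^2J_2}{4\epsilon^2T^2}.$$

For large $B_0$ we have $s<T<1$. Lemma 4 with $t=T-s$ then yields
$$E_1-D_1\ge\eta\,\frac{J_1}{2B_1}-\eta'\,\frac{J_2}{2B_2},$$
where
$$\eta=\frac{(1-s)^2}{1+2t}\cdot\frac tT,\qquad \eta'=\kappa\left(\frac T{et}+\frac T{1-s}+\frac{\pi^2q}{2\epsilon^2T}\right).$$

We have $T\le1/B_0$ and $q/T\le\kappa/B_0$. Thus, uniformly as $B_0\to\infty$,
$$\eta\to1-2\epsilon,\qquad\eta'\to\frac{\kappa}{e(1-2\epsilon)}<1-2\epsilon.$$
Choose $\eta_0$ strictly between these limits. For large $B_0$, independently of $n$ and of the inputs,
$$E_1-D_1\ge\eta_0\Big(\frac{J_1}{2B_1}-\frac{J_2}{2B_2}\Big).$$
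The same inequality holds with the users exchanged. Their sum, together with (15) and (6), proves the theorem. ∎

*Corollary 1:* Let $a=b$ and $P_1=P_2=P$. Let $a^*(P)$ be the supremum of the values of $a$ for which TIN is optimal. Then
$$\lim_{P\to0}a^*(P)=\frac12,\qquad\lim_{P\to\infty}a^*(P)^3P^2=e.$$

*Proof:* The second-order condition from (13) in the direction $(1,-1)$ is $a(1+P+aP)\le|1-a|(1+aP)$. This is equivalent to $2a(1+aP)\le1$. Condition (12) reads $a(1+aP)(2+aP)\le1$. These two conditions give the first limit.

For the second limit, note that $K=(1+P+aP)/(1+aP)^3$. Since $a^*\le1/2$, part 2 of Theorem 2 gives $a^*=O(P^{-2/3})$, and then $\limsup (a^*)^3P^2\le e$. If $a^3P^2$ is a fixed positive number below $e$, then $aP\to\infty$ and $K$ tends to a limit above $1/e$. Theorem 3 then applies. ∎

## V. Numerical Results

The table gives rounded thresholds on $a$ for the symmetric channel of Corollary 1. The last row is the value at which (13) starts to fail on the axes, so that time sharing beats TIN.

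| $P$ | 0.1 | 1 | 10 | 100 |
|---|---|---|---|---|
| Genie condition (1) | 0.238 | 0.180 | 0.078 | 0.0230 |
| Theorem 1 | 0.467 | 0.325 | 0.131 | 0.0371 |
| Time-sharing test | 0.477 | 0.362 | 0.163 | 0.0494 |

At each of these powers, Theorem 1 closes more than half of the previous gap.

## VI. Conclusion

We have established the sum capacity of the potent relay channel under condition (5), which strictly enlarges the useful-and-smart genie regime. Without the relay, we have determined the threshold for the optimality of TIN at low SNR and at high INR.

We have not determined the exact boundary at finite SNR, where it lies in the range $1/e<K\le1$. Our results suggest that the time-sharing condition (13) is also sufficient for the interference channel, but we prove this only in the two limits. Sharpness for nonzero source-relay gains also remains open.

## Appendix A: Proof of Lemma 1

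*Monotonicity.* We first show that $M_i$ is nondecreasing. This is a form of the single-crossing property [11].

For $\gamma'>\gamma$, the observation at SNR $\gamma'$ is equivalent to the one at SNR $\gamma$ together with $\sqrt{\gamma'-\gamma}\,X_i+N'$. Let $\hat X_i$ be the conditional mean at SNR $\gamma$. A linear update of $\hat X_i$ has error
$$\frac{(1+\gamma)(X_i-\hat X_i)-\sqrt{\gamma'-\gamma}\,N'}{1+\gamma'}.$$
Hence $(1+\gamma')^2m_i(\gamma')\le(1+\gamma)^2m_i(\gamma)+\gamma'-\gamma$, which is the claim.

*The path.* Put $r=c_1/\tau_2$, with $r=0$ if $B_2=0$, and let $\Lambda=g_1-r^2\tau_2$. Project $\mathbf Y_1$ on $f_2$ and on its orthogonal complement. This shows that $\Lambda\ge0$ and that $\mathbf Y_1$ is equivalent to
$$\big(\sqrt{B_2}(rX_1+X_2)+N,\ \sqrt\Lambda X_1+N'\big),$$
where $N,N'$ are independent standard Gaussian vectors.

For $\theta\in[0,1]$, set
$$\beta=\theta\tau_2,\qquad y=\frac\beta{1-\beta},\qquad\lambda=(1-\theta)B_1+\theta\Lambda,$$
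$$Y=\sqrt y\,(rX_1+X_2)+N,\qquad S=\sqrt\lambda X_1+N',\qquad\phi(\theta)=I(X_1;Y,S).$$
With $\Delta=g_1-B_1$, define $g_\theta=\lambda+r^2\beta=B_1+\theta\Delta$. We have $\phi(1)=I(X_1;\mathbf Y_1)$.

The I-MMSE relation [10] states that the derivative of mutual information with respect to an SNR is half the corresponding MMSE. It gives
$$\tfrac2n\phi(0)=\int_0^{B_1}m_1(\gamma)\,d\gamma=\log(1+B_1)-\tau_1\bar M_1. \tag{16}$$

*The derivative.* For a linear combination $L$ of $X_1$ and $X_2$, write $L^\sharp=E[L|X_1,Y,S]-E[L|Y,S]$. Then
$$E|L^\sharp|^2=\mathrm{mmse}(L|Y,S)-\mathrm{mmse}(L|X_1,Y,S).$$
Apply the I-MMSE relation to each observation in $\phi=I(X_1,X_2;Y,S)-I(X_2;Y|X_1)$. For $0<\theta<1$, this gives
$$2\phi'=\lambda'E|X_1^\sharp|^2+y'E|(rX_1+X_2)^\sharp|^2 .$$

Let $U=X_1^\sharp$ and $F=(1+y)(X_2+r\beta X_1)^\sharp$. Then $(rX_1+X_2)^\sharp=(1-\beta)(rU+F)$. Also $y'=\tau_2/(1-\beta)^2$ and $\lambda'+r^2\tau_2=\Delta$. Since $w\ge\tau_2$,
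$$2\phi'\le\Delta\,E|U|^2+2c_1E\langle U,F\rangle+w\,E|F|^2. \tag{17}$$

*A bound on the Gram matrix.* We claim that for all real $p,q$, with $\alpha=\lambda/(1+\lambda)$,
$$\tfrac1nE|pU+qF|^2\le p^2\left(\frac1{1+g_\theta}-\frac{M_1(\alpha)}{(1+g_\theta)^2}\right)+q^2M_2(\beta). \tag{18}$$

Take $L=pX_1+q(1+y)(X_2+r\beta X_1)$, so that $L^\sharp=pU+qF$. Let $\xi=X_1-E[X_1|S]$. The vector $Y'=\sqrt y(r\xi+X_2)+N$ is a function of $(Y,S)$. With $k=r\sqrt y(1-\beta)/(1+g_\theta)$, we have
$$\xi-kY'=\frac{1+\lambda}{1+g_\theta}\,\xi-k(\sqrt yX_2+N),\qquad(1+y)(X_2+r\beta\xi)-\sqrt y\,Y'=X_2-\sqrt yN.$$

By (7), the three vectors $\xi$, $\sqrt yX_2+N$ and $X_2-\sqrt yN$ are pairwise orthogonal in $L^2$. Also $k^2(1+y)=r^2\beta/(1+g_\theta)^2$. Therefore
$$\tfrac1n\mathrm{mmse}(L|Y,S)\le p^2\,\frac{(1+\lambda)^2m_1(\lambda)+r^2\beta}{(1+g_\theta)^2}+q^2(1+y).$$
By independence, $\frac1n\mathrm{mmse}(L|X_1,Y,S)=q^2(1+y)^2m_2(y)$. Subtracting proves (18).

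*Integration.* The matrix $\begin{pmatrix}\Delta&c_1\\c_1&w\end{pmatrix}$ is positive semidefinite by hypothesis. Writing it as a sum of rank-one terms, we may apply (18) to (17):
$$\tfrac2n\phi'\le\frac\Delta{1+g_\theta}-\frac{\Delta\,M_1(\alpha)}{(1+g_\theta)^2}+wM_2(\theta\tau_2). \tag{19}$$

Since $\lambda\ge(1-\theta)B_1$ and $\gamma\mapsto\gamma/(1+\gamma)$ is increasing and concave, we have $\alpha\ge(1-\theta)\tau_1$. Both $M_1((1-\theta)\tau_1)$ and $\Delta/(1+g_\theta)^2$ are nonincreasing in $\theta$. The latter has integral $x_1-\tau_1$. Chebyshev's integral inequality gives
$$\int_0^1\frac{\Delta\,M_1(\alpha)}{(1+g_\theta)^2}\,d\theta\ge(x_1-\tau_1)\bar M_1.$$
Integrating (19) and adding (16) proves (8). ∎

## Appendix B: Proof of Proposition 2

Write $h=h_c$, $\sigma=h_s^2$, $u=h^2P$, $w=\sigma P$, $p=1+u$ and $k=h+\sigma$. The common INR is $B=u+w$. Condition (5) becomes
$$k^2\big(P/g+P(2+B)\big)\le(1-h^2)(1+B)^2.$$
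Discarding the relay observation shows that $g\ge P/p$. It therefore suffices to prove $\mathcal E\ge0$, where
$$\mathcal E=1-h^2-pk^2+(2+B)\big[w(1-\sigma-2h)-h^2B\big].$$

Condition (10) gives
$$hp\le\tfrac12,\qquad k\le\frac1p-h,\qquad1-\sigma-2h\ge\frac up,\qquad w\le\frac Pp.$$
Hence $1-h^2-pk^2\ge u/p+2h-h^2(1+p)\ge u/p+h$. Also $w(1-\sigma-2h)\ge h^2w^2$. It follows that
$$\mathcal E\ge\frac up+h-h^2(2+u+w)(u+w-w^2).$$

If $u+w-w^2\le0$, we are done. Otherwise $w<1+u$, and the subtracted term is at most
$$3ph^2\Big(u+\frac14\Big)\le\frac{3u}{4p}+\frac{3h}8.$$
Thus $\mathcal E\ge0$. ∎

## Appendix C: Proof of Lemma 3

By scaling we may take $t=1$. First let $X,V$ have finite support. Put $Q=E|V|^2$ and fix $s>0$. For $u\in[1,e]$, define
$$L=\log u,\qquad\zeta=u(1-L),\qquad\omega=\sqrt{uL/e},\qquad Z=X+\omega V+G_{s+\zeta}.$$
As $u$ increases, $(\zeta,\omega)$ moves from $(1,0)$ to $(0,1)$.

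Let $\Phi(u)=D(Z\|v+s+\zeta)$. Define
$$\rho=\nabla\log p_Z(Z)+\frac Z{v+s+\zeta},\qquad A=-E\langle V,\rho\rangle.$$
Direct differentiation gives $\partial_\omega\Phi=-A$. De Bruijn's identity gives $\partial_\zeta\Phi=-\frac12E|\rho|^2$. Since $\zeta'=-L$, for $1<u<e$ we have
$$\Phi'=\frac L2E|\rho|^2-\omega'A,\qquad\omega'=\frac\omega u+\frac{1-L}{2e\omega}. \tag{20}$$

Write $\hat X=E[X|Z]$, $\hat V=E[V|Z]$ and $M=E|\hat V|^2\le Q$. We bound $A$ in two ways. First, $A=-E\langle\hat V,\rho\rangle$, so
$$\frac\omega uA\le\frac L2E|\rho|^2+\frac{\omega^2M}{2u^2L}=\frac L2E|\rho|^2+\frac M{2eu}. \tag{21}$$

The second bound uses independence. Given $Z=z$, the law $\mu$ of $(X,V)$ is a product law multiplied by $\exp(-\omega\langle X,V\rangle/(s+\zeta))$. Let $\mu'$ be the product of the marginals of $\mu$. Then
$$0\le D(\mu\|\mu')+D(\mu'\|\mu)=-\frac\omega{s+\zeta}\operatorname{tr}\operatorname{Cov}(X,V\mid Z=z).$$
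Since $E\langle X,V\rangle=0$, averaging over $z$ gives $E\langle\hat X,\hat V\rangle\ge0$.

Tweedie's formula reads $\nabla\log p_Z(Z)=(\hat X+\omega\hat V-Z)/(s+\zeta)$. Also $E\langle V,Z\rangle=\omega Q$. Therefore
$$A=\frac{\omega(Q-M)-E\langle\hat X,\hat V\rangle}{s+\zeta}-\frac{\omega Q}{v+s+\zeta}\le\frac{\omega(Q-M)}\zeta,$$
and so
$$\frac{1-L}{2e\omega}A\le\frac{Q-M}{2eu}. \tag{22}$$

Equations (20)–(22) give $\Phi'\ge-Q/(2eu)$. Integrating over $[1,e]$, we obtain
$$D(X+G_{s+1}\|v+s+1)\le D(X+V+G_s\|v+s)+\frac Q{2e}.$$

For general $X,V$, take independent, finitely supported approximations $X_k,V_k$ that converge in $L^2$, with $EV_k=0$. Lemma 2 gives
$$D(X_k+V_k+G_s\|v+s)\le D(X+V\|v)+\frac{E|X_k+V_k-X-V|^2}{2s}.$$
Let $k\to\infty$ and then $s\to0$. Lower semicontinuity of relative entropy completes the proof. ∎

## Appendix D: Proof of Lemma 4

Let $X'=X+G_s$, $S=X'+G_{1-s}$ and $Z=X'+V$. As a reference pair, take $Z^\circ\sim\mathcal N(0,(1+s)I_n)$ and $S^\circ=Z^\circ+G_{1-s}$. Given $S^\circ$, the vector $Z^\circ$ has law $\mathcal N(\ell S^\circ,vI_n)$, where
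$$\ell=\frac{1+s}2,\qquad v=\frac{1-s^2}2.$$
Lemma 2 gives
$$D\big((Z,S)\,\|\,(Z^\circ,S^\circ)\big)\le D(Z\|1+s)+\frac{E|V|^2}{2(1-s)}. \tag{23}$$

Let $\mu=E[X'|S]=(1-s)E[X|S]+sS$. Then
$$R:=E|\mu-\ell S|^2=\tfrac14(1-s)^2J(X).$$
Write $D_S$ for relative entropy conditioned on $S$ and averaged over $S$. Both $Z$ and $X'+G_t$ have conditional mean $\mu$. The chain rule therefore gives
$$\begin{aligned}
D\big((Z,S)\,\|\,(Z^\circ,S^\circ)\big)&=D(S\|2)+D_S(Z-\mu\|v)+\frac R{2v},\\
D\big((X'+G_t,S)\,\|\,(Z^\circ+G_t,S^\circ)\big)&=D(S\|2)+D_S(X'+G_t-\mu\|v+t)+\frac R{2(v+t)}.
\end{aligned}$$
By data processing, the second quantity is at least $D(X+G_{s+t}\|1+s+t)$.

Given $S$, the vectors $X'-\mu$ and $V$ are independent. Applying Lemma 3 conditionally shows that the first quantity minus the second is at least
$$\frac{Rt}{2v(v+t)}-\frac{E|V|^2}{2et}.$$
Finally, $v(v+t)\le(1+2t)/4$. Combining these bounds with (23) proves the lemma. ∎

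## Appendix E: Proof of Lemma 5

Let $H'$ be a copy of $H$ that is independent of $(H,U)$. For $\varphi\in[0,\pi/2]$, set
$$H_\varphi=H\cos\varphi+H'\sin\varphi,\qquad N_\varphi=-H\sin\varphi+H'\cos\varphi,\qquad Z_\varphi=U+H_\varphi+G_k.$$
The laws of $Z_0$ and $Z_{\pi/2}$ are the two laws in the statement.

The law of $Z_\varphi$ solves the continuity equation with velocity $E[N_\varphi|Z_\varphi]$. The Wasserstein distance is at most the integral of the $L^2$ norm of such a velocity [17, Theorem 8.3.1]. Thus
$$\mathcal W(Z_0,Z_{\pi/2})\le\int_0^{\pi/2}\big(E\big|E[N_\varphi|Z_\varphi]\big|^2\big)^{1/2}d\varphi.$$

Conditioning on $(U,H,H')$ and applying data processing gives
$$D\big((N_\varphi,Z_\varphi)\,\|\,(N_\varphi,H_\varphi+G_k)\big)\le\frac{E|U|^2}{2k}.$$
The reference law is a product whose first factor is $\mathcal N(0,wI_n)$. Any law with mean $m$ has relative entropy at least $|m|^2/(2w)$ with respect to that factor. The chain rule therefore gives
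$$E\big|E[N_\varphi|Z_\varphi]\big|^2\le\frac wkE|U|^2.$$
Integrating over $\varphi$ proves the lemma. ∎

## References

[1] Y. Tian and A. Yener, "The Gaussian interference relay channel: Improved achievable rates and sum rate upperbounds using a potent relay," arXiv:1102.0043.

[2] X. Shang, G. Kramer, and B. Chen, "A new outer bound and the noisy-interference sum-rate capacity for Gaussian interference channels," arXiv:0712.1987.

[3] A. S. Motahari and A. K. Khandani, "Capacity bounds for the Gaussian interference channel," arXiv:0801.1306.

[4] V. S. Annapureddy and V. V. Veeravalli, "Gaussian interference networks: Sum capacity in the low interference regime and new outer bounds on the capacity region," arXiv:0802.3495.

[5] X. Shang, B. Chen, G. Kramer, and H. V. Poor, "Capacity regions and sum-rate capacities of vector Gaussian interference channels," arXiv:0907.0472.

[6] V. S. Annapureddy and V. V. Veeravalli, "Sum capacity of MIMO interference channels in the low interference regime," arXiv:0909.2074.

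[7] X. Shang and H. V. Poor, "Noisy-interference sum-rate capacity for vector Gaussian interference channels," arXiv:1108.0870.

[8] X. Qu, L. Fan, J. Chen, J. Wang, and Z. Dong, "Local stability of treating interference as noise: An explicit sum-capacity guarantee," arXiv:2611.35489.

[9] A. K. Khandani, "Capacity region of two-users weak Gaussian interference channel," arXiv:2011.12981.

[10] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, 2005.

[11] D. Guo, Y. Wu, S. Shamai, and S. Verdú, "Estimation in Gaussian noise: Properties of the minimum mean-square error," *IEEE Trans. Inf. Theory*, 2011.

[12] I. Sason, "On achievable rate regions for the Gaussian interference channel," *IEEE Trans. Inf. Theory*, 2004.

[13] S. R. Bhaskaran, S. V. Hanly, N. Badruddin, and J. S. Evans, "Maximizing the sum rate in symmetric networks of interfering links," *IEEE Trans. Inf. Theory*, 2010.

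[14] Y. Polyanskiy and Y. Wu, "Wasserstein continuity of entropy and outer bounds for interference channels," *IEEE Trans. Inf. Theory*, 2016.

[15] A. Gohari, C. Nair, and D. Ng, "An information inequality motivated by the Gaussian Z-interference channel," *Proc. IEEE ISIT*, 2021.

[16] J. M. Altschuler and S. Chewi, "Shifted composition I: Harnack and reverse transport inequalities," preprint, 2023.

[17] L. Ambrosio, N. Gigli, and G. Savaré, *Gradient Flows in Metric Spaces and in the Space of Probability Measures*, 2nd ed., Birkhäuser, 2008.

[18] M. Talagrand, "Transportation cost for Gaussian and other product measures," *Geom. Funct. Anal.*, 1996.

[19] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, 1975.
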